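\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{quealpha}[teoalpha]{Question}
\theoremstyle{definition}
\newtheorem{dfnalpha}[teoalpha]{Definition}
\newtheorem{exa}[pro]{Example}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\an}{\mathrm{an}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Mack}{Mack}
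\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}

\title{On abelian varieties that are not geometric motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abelian variety over a field of characteristic zero defines an object of Voevodsky's category of effective motives. This object is known to be geometric with rational coefficients, and also with integral coefficients in the \'etale topology. We show that it need not be geometric with integral coefficients in the Nisnevich topology. The examples include an explicit threefold over $\QQ$ that is isogenous to a product of elliptic curves, and the Jacobian of the generic plane quartic. Over every number field there are examples at every prime. The method is to equip the Galois-equivariant cohomology of Berkovich spaces with transfers. This yields a necessary condition on the period lattice of an abelian variety with potentially toric reduction, which can be tested by a congruence.
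\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Abelian varieties as motives}

Let $k$ be a field of characteristic zero. The functor of points $\underline A$ of an abelian variety $A/k$ is a homotopy invariant Nisnevich sheaf with transfers \cite[Lem.~3.2]{SS}, and hence an object of Voevodsky's category $\DM(k)$. It plays the role of the first homology motive of $A$. An object of $\DM(k)$ is called \emph{geometric} if it can be obtained from motives of smooth varieties by finitely many shifts, cones and passages to direct summands.

The basic example is the Jacobian $J$ of a smooth projective curve $X$ with a rational point. Here $M(X)\simeq \ZZ\oplus \underline J\oplus \ZZ(1)[2]$ by \cite[Thm.~3.4.2]{Voe}, so $\underline J$ is geometric. Every abelian variety is a direct factor of such a Jacobian up to isogeny, and one is led to the following question.

\begin{quealpha}[Integral geometricity]\label{Q:main}
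Is $\underline A$ a geometric motive for every abelian variety $A/k$?
\end{quealpha}

Two variants of the question have a positive answer. With rational coefficients, this is part of the embedding of Deligne's $1$-motives into geometric motives, announced by Voevodsky \cite[\S3.4]{Voe} and proved by Orgogozo \cite{Org}. With integral coefficients and the \'etale topology, it is part of the refinement of that embedding due to Barbieri-Viale and Kahn \cite{BVK}. Both results use that an isogeny is an epimorphism of sheaves. This fails integrally in the Nisnevich topology, which is the topology that computes Chow groups.

For the discrete part of a $1$-motive, namely a Galois lattice, the analogue of Question~\ref{Q:main} is a problem about permutation modules (see \cite{BG}), and the answer is negative in general \cite{Arn,BW}. For abelian varieties the evidence has pointed the other way: Molokov and Vologodsky \cite{MV} show, for instance, that there are no nonzero morphisms from $\underline A$ to any shift of $\ZZ$. To our knowledge, Question~\ref{Q:main} has not been decided before.

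\subsection{Counterexamples over number fields}

We answer Question~\ref{Q:main} in the negative. Say that a motive is \emph{geometric at a prime $\ell$} if it becomes geometric with $\ZZ_{(\ell)}$-coefficients. By the isogeny argument above, a given $\underline A$ is geometric at all but finitely many primes. Our first result shows that every prime occurs as an exception.

\begin{teoalpha}[Abelian varieties over number fields]\label{T:nf}
Let $k$ be a number field and let $\ell$ be a prime. There is an abelian variety $A/k$, isomorphic over $\bar k$ to a power of an elliptic curve, such that $\underline A$ is not geometric at $\ell$. One can take $\dim A=3$ if $\ell=2$, and $\dim A=(\ell-1)^2$ if $\ell$ is odd.

Explicitly, let $E/\QQ$ be an elliptic curve with split multiplicative reduction at $2$, such as $y^2+xy=x^3+2$, and let $E_d$ denote its quadratic twist by $d$. Then $\underline A$ is not geometric for
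\begin{equation}\label{E:explicit}
A=(E_{-1}\times E_2\times E_5)\,\big/\,\{(P_1,P_2,P_3)\in E[2]^3 : P_1+P_2+P_3=0\}.
\end{equation}
\end{teoalpha}

Products of elliptic curves are geometric. Thus geometricity is not invariant under isogeny, and it does not descend along finite field extensions. Multiplying \eqref{E:explicit} by elliptic curves gives counterexamples over $\QQ$ in every dimension at least $3$.

\subsection{Jacobians of curves without a rational point}

The rational point in the basic example cannot be dispensed with.

\begin{teoalpha}[The generic plane quartic]\label{T:quartic}
Let $k_0$ be a field of characteristic zero, and let $k$ be the field generated over $k_0$ by the fifteen coefficients of the generic ternary quartic form. If $J/k$ is the Jacobian of the corresponding curve, then $\underline J$ is not geometric at $2$.
\end{teoalpha}

\subsection{Toric reduction and permutation resolutions}

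Both theorems come from a general necessary condition. Let $G$ be a finite group and let $R$ be a subring of $\QQ$.

\begin{dfnalpha}[Finite permutation dimension]\label{D:fpd}
A complex of $G$-modules is \emph{strongly exact} if its complex of $H$-invariants is exact for every subgroup $H\subseteq G$. A $G$-lattice $Q$ has \emph{finite permutation dimension over $R$} if there is a strongly exact sequence of $G$-lattices
\begin{equation}\label{E:res}
0\longrightarrow N\longrightarrow P_n\longrightarrow\cdots\longrightarrow P_0\longrightarrow Q\longrightarrow 0
\end{equation}
in which the $P_i$ are permutation lattices and $N\otimes R\to P_n\otimes R$ has a $G$-equivariant retraction.
\end{dfnalpha}

Now let $K$ be a complete non-archimedean field of characteristic zero, and let $L/K$ be a finite Galois extension with group $G$. If $A/K$ is an abelian variety with split toric reduction over $L$, then $A_L^\an$ is the quotient of a torus by a \emph{period lattice} $\Lambda$, on which $G$ acts (see \S\ref{SS:unif}). Our main technical result is the following.

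\begin{teoalpha}[An obstruction to geometricity]\label{T:main}
In this situation, let
\begin{equation}\label{E:LCQ}
0\longrightarrow \Lambda\longrightarrow C\longrightarrow Q\longrightarrow 0
\end{equation}
be an exact sequence of $G$-lattices with $C$ a permutation lattice. If $\underline A$ is geometric with $R$-coefficients, then $Q$ has finite permutation dimension over $R$.
\end{teoalpha}

A sequence \eqref{E:LCQ} always exists, with $C=\ZZ[G]\otimes\Lambda$. Theorem~\ref{T:main} is proved in \S\ref{S:toric}. The idea is that the Berkovich space $X_L^\an$ of a smooth $K$-variety is a finite-dimensional $G$-space. Its equivariant cohomology in the sense of Bredon \cite{Bre} therefore vanishes in high degrees, uniformly in the coefficients. In \S\ref{S:Berk} we represent this cohomology in $\DM(K)$, so that the same vanishing holds for every geometric motive. On the other hand, the tropicalization of $A$ turns \eqref{E:res} into a cohomology class of $\underline A$ of degree $n+1$. In \S\ref{S:lattices} we give a congruence that detects infinite permutation dimension, and in \S\ref{S:appl} we deduce Theorems~\ref{T:nf} and~\ref{T:quartic}.

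The topological spaces of Berkovich have been related to motives by Vezzani \cite{Vez}, for \'etale motives of rigid analytic varieties, and by Molokov and Vologodsky \cite{MV}, for motivic cohomology of weight zero. What is needed here in addition is to keep track of the stabilizers of points in $G$. Putting transfers on a Godement resolution is an idea of Ivorra \cite{Ivo}. Strongly exact resolutions are those of the theory of tori \cite{CTS}, and the congruence in \S\ref{S:lattices} is a variant of the regulator constants of T.~and V.~Dokchitser \cite{DD}.

We do not decide Question~\ref{Q:main} over algebraically closed fields, nor for abelian surfaces (see Remark~\ref{R:limits}).

\subsection{Notation and conventions}

All base fields have characteristic zero. Smooth schemes are separated and of finite type, and $\Cor_k$ is the category of finite correspondences between them \cite[Lect.~1]{MVW}. We write $D(k)$ for the unbounded derived category of Nisnevich sheaves with transfers. We view $\DM(k)$ as the full subcategory of $D(k)$ of complexes with homotopy invariant cohomology sheaves. For such a complex $\mathscr K$ and a smooth scheme $X$, one has
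\[
\Hom(M(X),\mathscr K[i])=\mathbb H^i_{\mathrm{Nis}}(X,\mathscr K);
\]
see \cite{Voe,MVW}, and \cite{BV} for unbounded complexes. We say that $\mathscr K$ is \emph{geometric with $R$-coefficients} if $\mathscr K\otimes R$ lies in the thick subcategory generated by the objects $M(X)\otimes R$.

A \emph{$G$-lattice} is a $G$-module that is free of finite rank over $\ZZ$. It is a \emph{permutation lattice} if it has a $G$-stable basis. We use the same terms over $R$, and write $N_R=N\otimes R$. Non-archimedean absolute values are nontrivial, and $X^\an$ denotes the Berkovich analytification.

\section{On permutation lattices and their resolutions}\label{S:lattices}

This section contains the algebra that we need: a homological reading of Definition~\ref{D:fpd}, and a way to show that the condition fails.

\subsection{Recalling Mackey functors}

Let $\Mack(G)$ be the abelian category of additive contravariant functors from permutation $G$-lattices to abelian groups. These are the cohomological Mackey functors. A $G$-module $M$ defines the object $\Fix(M)=\Hom_G(-,M)$, whose value on $\ZZ[G/H]$ is $M^H$. Thus a complex of $G$-modules is strongly exact if and only if $\Fix$ takes it to an exact complex. By the Yoneda lemma, $\Fix(P)$ is projective when $P$ is a permutation lattice.

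Every lattice $Q$ admits a strongly exact sequence \eqref{E:res} with the $P_i$ permutation lattices, for every $n$. Indeed, $\bigoplus_H \ZZ[G/H]\otimes Q^H\to Q$ is surjective on $H$-invariants for all $H$, and one repeats this construction with the kernel.

\begin{lem}\label{L:split}
Given such a sequence, let $\epsilon\in\Ext^{n+1}(\Fix(Q),\Fix(N_R))$ be the push-out of its class along $N\to N_R$. If $\epsilon=0$, then $N_R\to (P_n)_R$ has a $G$-equivariant retraction.
\end{lem}

\begin{proof}
As the $\Fix(P_i)$ are projective, the vanishing of $\epsilon$ means that $\Fix(N)\to\Fix(N_R)$ extends to $\Fix(P_n)$. Evaluating on $\ZZ[G]$ gives an equivariant map $P_n\to N_R$ that extends $N\to N_R$.
\end{proof}

\subsection{A congruence}

For a prime $\ell$, put
\[
G_\ell=(\ZZ/\ell)^2\quad\text{if $\ell$ is odd},\qquad G_2=(\ZZ/2)^3 .
\]
For the rest of this section, $G=G_\ell$, $R=\ZZ_{(\ell)}$, and $v$ is the $\ell$-adic valuation.

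\begin{pro}[Euler characteristics of invariants]\label{P:cong}
Let $X_\bullet$ be a bounded complex of permutation $G$-lattices over $R$ such that $X_\bullet\otimes\QQ$ is exact. For a subgroup $H$, put $\lambda(H)=\sum_i(-1)^i\operatorname{length}_R H_i(X_\bullet^H)$. Then
\[
\lambda(1)\equiv\sum_{|H|=\ell}\lambda(H)\pmod \ell .
\]
\end{pro}

\begin{proof}
Let $\mu$ be the M\"obius function of the lattice of subgroups, so that $\mu(H)=(-1)^j\ell^{j(j-1)/2}$ if $|H|=\ell^j$, and
\begin{equation}\label{E:mobius}
\sum_{H\subseteq H'}\mu(H)=0\qquad\text{for every subgroup }H'\neq 1 .
\end{equation}
Since $\ell$ divides $\mu(H)$ for $j\geq 2$, we have to show that $\ell$ divides $\sum_H\mu(H)\lambda(H)$.

Give a permutation lattice $P$ the bilinear form for which a chosen $G$-stable basis is orthonormal, and let $d_H(P)$ be the valuation of the discriminant of $P^H$. We first claim that
\begin{equation}\label{E:disc}
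\sum_H\mu(H)\,d_H(P)\equiv 0\pmod{2\ell}.
\end{equation}
We may assume $P=R[G/H']$. The sums over the $H$-orbits form an orthogonal basis of $P^H$, so
\[
d_H(P)=[G:HH']\cdot v([HH':H']).
\]
This function of $H$ depends only on $HH'$. It is therefore a linear combination of the indicator functions of the conditions $H\subseteq H''$, where $H''$ runs over the subgroups containing $H'$. If $H'\ne1$, the sum in \eqref{E:disc} thus vanishes by \eqref{E:mobius}. If $H'=1$, the sum equals
\[
-(\ell+1)\ell+2\ell=-\ell(\ell-1)\quad\text{for $\ell$ odd},\qquad -28+56-24=4\quad\text{for $\ell=2$}.
\]
This proves the claim.

Next, by Maschke's theorem, $X_\bullet\otimes\QQ$ has an equivariant contracting homotopy $s$. With $\partial$ the differential, we obtain an equivariant isomorphism
\[
\theta=\partial+s\colon X_{\mathrm{odd}}\otimes\QQ\longrightarrow X_{\mathrm{even}}\otimes\QQ .
\]
The determinant of $\theta$ on $H$-invariants, taken in $R$-bases of $X_{\mathrm{odd}}^H$ and $X_{\mathrm{even}}^H$, is the determinant of the complex $X_\bullet^H$. Its valuation is $\lambda(H)$ (see \cite[App.~A]{GKZ}). Put $V=X_{\mathrm{odd}}\otimes\QQ$, and let $u$ be the equivariant automorphism of $V$ defined by $\langle\theta x,\theta y\rangle=\langle ux,y\rangle$. Comparing discriminants gives
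\begin{equation}\label{E:compare}
2\lambda(H)+d_H(X_{\mathrm{even}})-d_H(X_{\mathrm{odd}})=v\big(\det(u\mid V^H)\big).
\end{equation}
Decompose $V\otimes\overline\QQ=\bigoplus_\chi V_\chi$ according to the characters of $G$. Since $G$ is not cyclic, every $\chi$ has nontrivial kernel. Hence, by \eqref{E:mobius},
\[
\prod_H\det(u\mid V^H)^{\mu(H)}=\prod_\chi\det(u\mid V_\chi)^{\sum_{H\subseteq\ker\chi}\mu(H)}=1 .
\]
Multiply \eqref{E:compare} by $\mu(H)$ and sum over $H$. By \eqref{E:disc} we get $2\sum_H\mu(H)\lambda(H)\equiv0\pmod{2\ell}$.
\end{proof}

\subsection{Lattices attached to graphs}

Let $\Gamma$ be a finite connected oriented graph on which $G$ acts preserving the orientation. Its chain groups $C_1(\Gamma)$ and $C_0(\Gamma)$ are permutation lattices. Setting $Q_\Gamma=\ker(\deg\colon C_0(\Gamma)\to\ZZ)$, we have an exact sequence
\begin{equation}\label{E:graph}
0\longrightarrow H_1(\Gamma,\ZZ)\longrightarrow C_1(\Gamma)\longrightarrow Q_\Gamma\longrightarrow0 .
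\end{equation}
Let $f(\Gamma)$ be the number of subgroups of $G$ of order $\ell$ that fix no vertex of $\Gamma$.

\begin{cor}\label{C:graph}
If $Q_\Gamma$ has finite permutation dimension over $\ZZ_{(\ell)}$, then $\ell$ divides $f(\Gamma)$.
\end{cor}

\begin{proof}
Choose a sequence \eqref{E:res} for $Q_\Gamma$ as in Definition~\ref{D:fpd}. The endomorphism ring of the module $R[G/H]$ is the group ring $R[G/H]$, which is local. By the Krull--Schmidt theorem, the direct summand $N_R$ of $(P_n)_R$ is therefore a permutation lattice over $R$. Apply Proposition~\ref{P:cong} to
\[
0\to N_R\to (P_n)_R\to\cdots\to (P_0)_R\to C_0(\Gamma)_R\to R\to0,
\]
with the last term in degree $0$. The only homology of the $H$-invariants is the quotient of $R$ by the ideal generated by the sizes of the $H$-orbits of vertices. Hence $\lambda(1)=0$. For $|H|=\ell$, we have $\lambda(H)=1$ if $H$ fixes no vertex, and $\lambda(H)=0$ otherwise.
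\end{proof}

\begin{exa}[Complete bipartite graphs]\label{X:bip}
Write $G_\ell=G'\times G''$ with $|G''|=\ell$. Let $\Gamma_\ell$ be the graph with vertex set $G/G'\sqcup G/G''$ and with one edge from $gG'$ to $gG''$ for each $g\in G$. It is a complete bipartite graph, and $H_1(\Gamma_\ell,\ZZ)$ is the tensor product of the augmentation ideals of $\ZZ[G']$ and $\ZZ[G'']$. This lattice has rank $(\ell-1)^2$ for $\ell$ odd, and rank $3$ for $\ell=2$. A subgroup fixes a vertex if and only if it lies in $G'$ or in $G''$. Therefore
\[
f(\Gamma_\ell)=\ell-1\quad\text{for $\ell$ odd},\qquad f(\Gamma_2)=7-3-1=3 .
\]
In both cases $\ell\nmid f(\Gamma_\ell)$.
\end{exa}

\section{Berkovich spaces, Galois actions, and transfers}\label{S:Berk}

Throughout this section, $K$ is a complete non-archimedean field and $L/K$ is a finite Galois extension with group $G$. Our goal is to attach to each topological $G$-module $M$ a complex $\Theta(M)$ of presheaves with transfers over $K$, with the properties listed in Proposition~\ref{P:Theta}.

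\subsection{Recalling Berkovich spaces}\label{SS:Berk}

We use the following facts from \cite[\S\S1.3, 3.4]{Ber90}. Let $X$ be a separated $K$-scheme of finite type. The space $X^\an$ is Hausdorff, locally compact and countable at infinity, and it is the quotient of $X_L^\an$ by $G$. A surjective morphism of schemes induces a surjective map, and a finite morphism induces a closed map with finite fibers. The covering dimension of $X^\an$ is at most $\dim X$ \cite[Prop.~1.2.18]{Ber93}. Hence every abelian sheaf on this topological space has vanishing cohomology in degrees $>\dim X$ \cite[II.5.12]{God}.

Every point of $X_L^\an$ is of the form $[x,\iota]$, where $\Omega$ is a complete algebraically closed valued extension of $K$, $x\in X(\Omega)$, and $\iota\colon L\to\Omega$ is a $K$-embedding. Two pairs define the same point if and only if they become equal in a common valued extension. The action of $G$ is given by $\sigma[x,\iota]=[x,\iota\sigma^{-1}]$.

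\subsection{Analytic sheaves with transfers}

Consider the pairs $(X,U)$ with $X$ smooth over $K$ and $U\subseteq X^\an$ open. A morphism $(X,U)\to(Y,V)$ is a finite correspondence $\alpha\in\Cor_K(X,Y)$ such that, for every prime component $W$ of $\alpha$, the preimage of $U$ in $W^\an$ maps into $V$. These morphisms form a group. They are stable under composition, because the components of $W'\circ W$ lie in the image of $W\times_YW'$.

An \emph{analytic sheaf with transfers} is an additive contravariant functor $\sF$ from this category to abelian groups such that, for each $X$, the presheaf $\sF_X\colon U\mapsto\sF(X,U)$ is a sheaf on the topological space $X^\an$. A sequence of such functors is called \emph{exact} if it gives an exact sequence of sheaves on every $X^\an$.

\begin{exa}[Equivariant functions]\label{X:C}
Let $M$ be a topological abelian group on which $G$ acts by continuous automorphisms. Let $U_L$ be the preimage of $U$ in $X_L^\an$, and put
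\[
\sC_M(X,U)=\{\text{continuous $G$-equivariant maps }U_L\to M\}.
\]
A correspondence $\alpha$ sends $x\in X(\Omega)$ to a zero-cycle $\alpha(x)=\sum n_j[y_j]$ on $Y_\Omega$, compatibly with composition of correspondences and with extension of $\Omega$. For $\alpha\colon(X,U)\to(Y,V)$ and $g\in\sC_M(Y,V)$, the formula
\[
(\alpha^*g)([x,\iota])=\sum n_j\,g([y_j,\iota])
\]
therefore defines an equivariant map $U_L\to M$, additively and functorially in $\alpha$.

To see that $\alpha^*g$ is continuous, we may assume that $X$ is connected and that $\alpha=W$ is prime, of degree $d$ over $X$. Let $p\colon X'\to X$ be the normalization of $X$ in a Galois closure of the function field of $W$. The $d$ embeddings of that function field give $X$-morphisms $X'\to W$, and hence morphisms $f_1,\dots,f_d\colon X'\to Y$. The pull-back of the relative cycle $W$ to $X'$ is the sum of the graphs of the $f_i$, as one checks at the generic point (see \cite[App.~1A]{MVW}). Thus $(\alpha^*g)\circ p=\sum_i g\circ f_i$ over $U_L$, and this function is continuous. Since $p$ induces a closed surjection of analytic spaces, $\alpha^*g$ is continuous. So $\sC_M$ is an analytic sheaf with transfers.

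If $M$ is discrete, the stalk of $\sC_M$ at the image of $z\in X_L^\an$ is $M^{G_z}$, where $G_z$ is the stabilizer of $z$.
\end{exa}

\begin{lem}[Transfers on the Godement construction]\label{L:God}
Let $\sF$ be an analytic sheaf with transfers. Then $\sG\sF(X,U)=\prod_{\xi\in U}\sF_{X,\xi}$ is an analytic sheaf with transfers, functorially in $\sF$, and the natural map $\sF\to\sG\sF$ respects transfers.
\end{lem}

\begin{proof}
Let $\alpha\colon(X,U)\to(Y,V)$ be a morphism, let $s=(s_\eta)_{\eta\in V}\in\sG\sF(Y,V)$, and let $\xi\in U$. Choose a finite set $\Sigma\subseteq V$ that contains the images of all points over $\xi$ of the components of $\alpha$. As $V$ is Hausdorff, there is a section $\tilde s$ of $\sF_Y$ on an open neighborhood $V'\subseteq V$ of $\Sigma$ whose germ at each $\eta\in\Sigma$ is $s_\eta$. As finite morphisms induce closed maps, $\alpha$ defines a morphism $(X,U')\to(Y,V')$ for some open neighborhood $U'$ of $\xi$. Define $(\alpha^*s)_\xi$ to be the germ of $\alpha^*\tilde s$ at $\xi$.

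Two choices of $\tilde s$ agree near the smallest admissible $\Sigma$, so this germ is independent of the choices. It is additive in $s$, and it is additive in $\alpha$ because $\Sigma$ may be enlarged. Now let $\beta\colon (Y,V)\to(Z,V'')$ be a second morphism and let $s\in\sG\sF(Z,V'')$. Choose one finite set $\Sigma'\subseteq V''$ that is admissible for $\beta$ at every point of $\Sigma$, and choose $\tilde s$ near $\Sigma'$. Then $\beta^*\tilde s$ is defined near $\Sigma$ and has the germs of $\beta^*s$ there. Hence $(\alpha^*\beta^*s)_\xi$ and $((\beta\circ\alpha)^*s)_\xi$ are both equal to the germ of $\alpha^*\beta^*\tilde s$. The remaining assertions are immediate from the definition.
\end{proof}

\subsection{The complexes $\Theta(M)$}

The standard resolution $\sF\to\sG\sF\to\sG^2\sF\to\cdots$ of \cite[App.]{God} is built from the functor $\sG$ and the natural map $\sF\to\sG\sF$. By Lemma~\ref{L:God} it is compatible with transfers. We obtain a complex of presheaves with transfers
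\[
\Theta(M)\colon\ X\longmapsto\big(\sG\sC_M(X,X^\an)\to\sG^2\sC_M(X,X^\an)\to\cdots\big),
\]
placed in degrees $\geq0$, with
\begin{equation}\label{E:cohom}
H^i(\Theta(M)(X))=H^i(X^\an,\sC_{M,X}).
\end{equation}
The functor $\sG$ turns an exact sequence of sheaves into a sequence that is exact on every open set. Consequently, a sequence of topological $G$-modules that gives an exact sequence of the $\sC_M$ also gives an exact sequence of the complexes $\Theta(M)$. We keep the notation $\Theta(M)$ for the object of $D(K)$ obtained by Nisnevich sheafification.

The \'etale $K$-schemes split by $L$ form a full subcategory of $\Cor_K$. The functor $X\mapsto\ZZ[X(L)]$ identifies it with the category of permutation $G$-lattices \cite[\S3.4]{Voe}. Restriction to this subcategory is exact on Nisnevich sheaves and is unaffected by sheafification. It induces a triangulated functor
\[
e\colon D(K)\longrightarrow D(\Mack(G)).
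\]
For an abelian variety $A/K$, we have $e(\underline A)=\Fix(A(L))$.

\begin{pro}[Properties of $\Theta$]\label{P:Theta}
\leavevmode
\begin{enumerate}
\item For every topological $G$-module $M$ there is a natural quasi-isomorphism $\Fix(M)\to e\,\Theta(M)$.
\item If $M$ is discrete, then $\Theta(M)$ lies in $\DM(K)$, and for every smooth $X$,
\[
\Hom(M(X),\Theta(M)[i])=H^i(X^\an,\sC_{M,X}).
\]
\item If $\mathscr K\in\DM(K)$ is geometric with $R$-coefficients, then there is an integer $n_0$ such that $\Hom(\mathscr K,\Theta(M)[i])=0$ for all $i>n_0$ and all discrete $R[G]$-modules $M$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) If $X$ is \'etale and split by $L$, then $X_L^\an$ is the discrete $G$-set $X(L)$. So $\sC_M(X,X^\an)=\Hom_G(\ZZ[X(L)],M)$, and the higher cohomology in \eqref{E:cohom} vanishes.

(2) We first show that the groups \eqref{E:cohom} are $\mathbb A^1$-invariant. For a locally compact Hausdorff $G$-space $Z$, let $h^i(Z)$ be the cohomology of $Z/G$ with values in the sheaf of locally constant equivariant maps to $M$. This is contravariant in $Z$, and $h^i(X_L^\an)$ is the group \eqref{E:cohom}. Comparing stalks shows that the sheaf for $Z\times[0,1]$ is the pull-back of the sheaf for $Z$. Hence $h^i(Z\times[0,1])=h^i(Z)$ by proper base change, and $h^i$ is invariant under equivariant homotopy. It now suffices to show that the identity of $(X\times\mathbb A^1)_L^\an$ is equivariantly homotopic to the map $z\mapsto z^0$ given by the projection followed by the zero section.

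Let $t$ be the coordinate on $\mathbb A^1$. For a point $z$ lying over an affine open set $\Spec B\subseteq X$ and a real number $r\geq0$, define a point $z_r$ by
\[
|g(z_r)|=\max_{j\geq0}\Big|\frac1{j!}\frac{\partial^jg}{\partial t^j}(z)\Big|\,r^j,\qquad g\in B_L[t].
\]
This is the Gauss norm of radius $r$ centered at $t(z)$. The map $(z,r)\mapsto z_r$ is independent of $B$, continuous and equivariant, and $z_0=z$. For $r\geq|t(z)|$ one has $z_r=(z^0)_r$. The required homotopy is $s\mapsto z_{s|t(z)|}$ followed by $s\mapsto(z^0)_{(1-s)|t(z)|}$, for $0\leq s\leq1$.

The cohomology presheaves of $\Theta(M)$ are thus homotopy invariant presheaves with transfers. By Voevodsky's theorems \cite[13.9, 22.2, 24.1]{MVW}, their Zariski and Nisnevich sheafifications coincide, are homotopy invariant, and have the same cohomology in the two topologies. So $\Theta(M)$ lies in $\DM(K)$, and its Nisnevich and Zariski hypercohomology agree. On the small Zariski site of $X$, each term of the complex of presheaves $\Theta(M)$ is the direct image of a flasque sheaf on $X^\an$, and so is a flasque sheaf. The Zariski hypercohomology is therefore given by \eqref{E:cohom}.

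(3) The objects of $\DM(K)$ for which such an integer $n_0$ exists form a thick subcategory. It contains every $M(X)$, with $n_0=\dim X$, by (2) and \S\ref{SS:Berk}. Since $\Theta(M)$ is a complex of $R$-modules and $R$ is a localization of $\ZZ$, the groups $\Hom(\mathscr K,\Theta(M)[i])$ do not change when an object $\mathscr K$ is replaced by $\mathscr K\otimes R$. The assertion follows.
\end{proof}

\section{Toric reduction and geometric motives}\label{S:toric}

Here we prove Theorem~\ref{T:main}. The proof requires enlarging the base field, so we begin with that operation.

\begin{lem}[Extension of scalars]\label{L:bc}
Let $k'/k$ be a field extension and let $A/k$ be an abelian variety. If $\underline A$ is geometric with $R$-coefficients, then so is $\underline{A_{k'}}$.
\end{lem}

\begin{proof}
In characteristic zero, $k'$ is a filtered colimit of smooth $k$-algebras. A smooth $k'$-scheme $Y$ is thus a limit of smooth $k$-schemes $Y_\alpha$, and finite correspondences spread out to these models. The rule $F_{k'}(Y)=\varinjlim F(Y_\alpha)$ defines an exact functor on Nisnevich sheaves with transfers. It commutes with the Suslin complex and with $-\otimes R$, and it sends $\ZZ_{\mathrm{tr}}(X)$ to $\ZZ_{\mathrm{tr}}(X_{k'})$. Hence the induced triangulated functor sends $M(X)\otimes R$ to $M(X_{k'})\otimes R$. It also sends $\underline A\otimes R$ to $\underline{A_{k'}}\otimes R$.
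\end{proof}

\subsection{Uniformization and tropicalization}\label{SS:unif}

Let $K$, $L$ and $G$ be as in \S\ref{S:Berk}, and let $A/K$ be an abelian variety with split toric reduction over $L$. Then $A_L^\an=T^\an/\Lambda$, where $T$ is a split torus over $L$ and $\Lambda\subset T(L)$ is a lattice; see \cite{BL} and \cite[\S6.5]{Ber90}. Write $\Xi$ for the character group of $T$. The uniformization is canonical, so the semilinear action of $G$ on $A_L$ lifts to $T$ and preserves $\Lambda$. In particular $\Lambda$ and $\Xi$ are $G$-lattices, and the period pairing
\[
q\colon\Lambda\otimes\Xi\longrightarrow L^\times
\]
is equivariant. The pairing $-\log|q|$ identifies $\Lambda_\RR=\Lambda\otimes\RR$ with $\Hom(\Xi,\RR)$. Taking $-\log$ of the absolute values of characters then gives a continuous equivariant map
\[
\trop\colon A_L^\an\longrightarrow S:=\Lambda_\RR/\Lambda ,
\]
which is a homomorphism on points with values in any complete extension of $L$.

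The transfers of $\underline A$ are given on geometric points by summation in $A$. Comparing with Example~\ref{X:C}, we see that $a\mapsto\trop\circ\, a_L^\an$ defines maps $A(X)\to\sC_S(X,X^\an)$ that commute with finite correspondences. We obtain a morphism
\begin{equation}\label{E:tau}
\tau\colon\underline A\longrightarrow\Theta(S)
\end{equation}
in $D(K)$. Under Proposition~\ref{P:Theta}(1), the morphism $e(\tau)$ is induced by $\trop\colon A(L)\to S$.

\subsection{Lifting a map to the real torus}

Fix a sequence \eqref{E:LCQ}, and write $\bar c$ for the image in $Q$ of $c\in C$. By averaging over $G$, choose an equivariant homomorphism $\rho\colon C\to\Lambda_\RR$ that extends the inclusion of $\Lambda$. It induces an equivariant homomorphism
\[
\phi\colon Q\longrightarrow S .
\]

\begin{lem}\label{L:lift}
There is a complete valued extension $K'/K$ such that $L'=L\otimes_KK'$ is a field and $\phi=\trop\circ\,\psi$ for some equivariant homomorphism $\psi\colon Q\to A(L')$.
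\end{lem}

\begin{proof}
Let $B$ be the quotient of the group ring $L[C\otimes\Xi]$ by the relations $[y]=q(y)$ for $y\in\Lambda\otimes\Xi$. The group $G$ acts semilinearly on $B$. Since \eqref{E:LCQ} splits as a sequence of abelian groups, $B$ is a ring of Laurent polynomials over $L$.

Define a $G$-invariant homomorphism $w\colon C\otimes\Xi\to\RR$ by $w(c\otimes\chi)=\rho(c)(\chi)$. It restricts to $-\log|q|$ on $\Lambda\otimes\Xi$. Letting $y$ run through representatives of $(C\otimes\Xi)/(\Lambda\otimes\Xi)$, put
\[
\Big|\sum_y a_y[y]\Big|=\max_y|a_y|\exp(-w(y)).
\]
This is a Gauss norm on $B$, hence multiplicative. It does not depend on the representatives, hence it is $G$-invariant. Let $L'$ be the completion of the fraction field of $B$, and let $K'=(L')^G$. Then $K'$ is complete. Since $G$ acts faithfully on $L$, we have $L'=L\otimes_KK'$.

The homomorphism $C\to T(L')=\Hom(\Xi,L'^\times)$ given by $c\mapsto(\chi\mapsto[c\otimes\chi])$ is equivariant and extends the inclusion $\Lambda\subset T(L)$. Its composite with $-\log|\cdot|$ is $\rho$. Dividing by $\Lambda$ gives $\psi$.
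\end{proof}

\subsection{Resolving the real torus}

Let \eqref{E:res} be any strongly exact sequence with the $P_i$ permutation lattices and $n\geq2$. Write $\partial$ for its differentials, and $\bar p$ for the image in $Q$ of $p\in P_0$. Since $C$ is a permutation lattice, $C\to Q$ lifts to an equivariant map $\gamma\colon C\to P_0$. Consider the complex of topological $G$-modules
\begin{equation}\label{E:resS}
0\to N\to P_n\to\cdots\to P_2\xrightarrow{(\partial,0)} P_1\oplus C\xrightarrow{\ a\ }P_0\oplus\Lambda_\RR\xrightarrow{\ b\ }S\to0,
\end{equation}
in which the lattices are discrete and
\[
a(p,c)=(\partial p+\gamma(c),-\rho(c)),\qquad b(p,x)=\phi(\bar p)+x .
\]

\begin{lem}\label{L:resS}
The complex \eqref{E:resS} is strongly exact, and $M\mapsto\sC_M$ takes it to an exact sequence of analytic sheaves with transfers.
\end{lem}

\begin{proof}
The sequence
\begin{equation}\label{E:short}
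0\longrightarrow C\xrightarrow{\ c\mapsto(\bar c,-\rho(c))\ }Q\oplus\Lambda_\RR\xrightarrow{\ (y,x)\mapsto\phi(y)+x\ }S\longrightarrow0
\end{equation}
is exact. Indeed, if $\rho(c)+x=\lambda\in\Lambda$, then $(\bar c,x)$ is the image of $c-\lambda$; exactness at the two ends is clear. It is strongly exact, because $H^1(H,C)=0$ for a permutation lattice $C$. Now
\[
N\to P_n\to\cdots\to P_1\to P_0\oplus\Lambda_\RR
\]
is a strongly exact resolution of $Q\oplus\Lambda_\RR$, and $(\gamma,-\rho)$ lifts the first map of \eqref{E:short} to it. The cone of this lift, augmented to $S$, is \eqref{E:resS}. This proves the first assertion.

The map $b$ is a covering map, so its kernel $D$ is discrete. By the description of stalks in Example~\ref{X:C}, the strongly exact sequence $0\to N\to\cdots\to P_1\oplus C\to D\to0$ gives an exact sequence of sheaves. Clearly $\sC_D$ is the kernel of $\sC_{P_0\oplus\Lambda_\RR}\to\sC_S$. It remains to show that this last map is surjective on stalks.

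Let $g$ be a continuous equivariant map to $S$ defined near the orbit of $z\in X_L^\an$. By strong exactness, $g(z)\in S^{G_z}$ has a $G_z$-invariant lift under $b$. The germ of $g$ at $z$ has a unique continuous lift with this value at $z$. By uniqueness, the lift is $G_z$-equivariant on a small $G_z$-stable neighborhood of $z$. We may take this neighborhood to be disjoint from its translates by elements outside $G_z$. The lift then extends equivariantly to a neighborhood of the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:bc} and~\ref{L:lift} we may replace $L/K$ by $L'/K'$. This does not change the $G$-lattice $\Lambda$. We may therefore assume that there is an equivariant homomorphism $\psi\colon Q\to A(L)$ with $\trop\circ\,\psi=\phi$.

Let $n_0$ be the integer given by Proposition~\ref{P:Theta}(3) for $\underline A$. Choose a strongly exact sequence \eqref{E:res} with the $P_i$ permutation lattices and $n\geq\max(n_0,2)$. By Lemma~\ref{L:resS}, applying $\Theta$ to \eqref{E:resS} gives an exact sequence of complexes. Its connecting morphism, followed by the map induced by $N\to N_R$, is a morphism
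\[
\delta\colon\Theta(S)\longrightarrow\Theta(N_R)[n+1]
\]
in $D(K)$, where $N_R$ is discrete. By the choice of $n$, the composite $\delta\circ\tau\colon\underline A\to\Theta(N_R)[n+1]$ is zero.

We now apply $e$. By Proposition~\ref{P:Theta}(1), $e(\delta)\in\Ext^{n+1}(\Fix(S),\Fix(N_R))$ is the push-out of the class of the strongly exact sequence \eqref{E:resS}. The identity of $N$, the evident inclusions of the $P_i$, and $\phi$ form a morphism of complexes from \eqref{E:res} to \eqref{E:resS}. Hence the class $\epsilon$ of Lemma~\ref{L:split} satisfies
\[
\epsilon=e(\delta)\circ\Fix(\phi)=e(\delta)\circ e(\tau)\circ\Fix(\psi)=e(\delta\circ\tau)\circ\Fix(\psi)=0 .
\]
By Lemma~\ref{L:split}, $Q$ has finite permutation dimension over $R$.
\end{proof}

\section{Twisted powers of elliptic curves and Jacobians}\label{S:appl}

It remains to realize the graphs of Example~\ref{X:bip} by abelian varieties. We first record what the previous sections give.

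\begin{cor}\label{C:crit}
Let $A$ be an abelian variety over a field $k$, let $K\supseteq k$ be a complete non-archimedean field, and let $L/K$ be a Galois extension with group $G_\ell$. Assume that $A_L$ has split toric reduction, with period lattice $G_\ell$-isomorphic to $H_1(\Gamma,\ZZ)$ for a finite connected oriented $G_\ell$-graph $\Gamma$. If $\ell\nmid f(\Gamma)$, then $\underline A$ is not geometric at $\ell$.
\end{cor}

\begin{proof}
Combine Lemma~\ref{L:bc}, Theorem~\ref{T:main} for the sequence \eqref{E:graph}, and Corollary~\ref{C:graph}.
\end{proof}

\subsection{Number fields: Theorem~\ref{T:nf}}

\begin{proof}[Proof of Theorem~\ref{T:nf}]
Let $K$ be the completion of $k$ at a place above $\ell$. The $\mathbb F_\ell$-vector space $K^\times/K^{\times\ell}$ has dimension at least $2$, and at least $3$ if $\ell=2$. By local class field theory, $K$ has a Galois extension $L$ with group $G_\ell$. By the Grunwald--Wang theorem for groups of prime order \cite[\S9.2]{NSW}, the map $H^1(k,\ZZ/\ell)\to H^1(K,\ZZ/\ell)$ is surjective. Hence there is a Galois extension $k'/k$ with group $G_\ell$ such that $k'\otimes_kK=L$.

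Let $E/\QQ$ be an elliptic curve with split multiplicative reduction at $\ell$, for instance $y^2+xy=x^3+\ell$. Put $\Lambda=H_1(\Gamma_\ell,\ZZ)$. Let $A=\Lambda\otimes E$ be the abelian variety over $k$ obtained by descending $\Lambda\otimes_\ZZ E_{k'}$ along the diagonal action of $G_\ell$ \cite{MRS}. It has the stated dimension by Example~\ref{X:bip}. Over $K$ we have the Tate uniformization $E^\an=\mathbb G_m^\an/q_E^\ZZ$, so that
\[
A_L^\an=(\Lambda\otimes\mathbb G_m)^\an/(\Lambda\otimes q_E^\ZZ),
\]
compatibly with the Galois actions. The period lattice is therefore $\Lambda$. As $\ell\nmid f(\Gamma_\ell)$, Corollary~\ref{C:crit} shows that $\underline A$ is not geometric at $\ell$.

For the explicit example, let $\ell=2$. Then $\Lambda=\{x\in\ZZ^4:\sum x_i=0\}$, where $G'$ acts as the Klein four-group of permutations of the coordinates and the generator of $G''$ acts by $-1$. The vectors
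\[
u_1=(1,1,-1,-1),\qquad u_2=(1,-1,1,-1),\qquad u_3=(1,-1,-1,1)
\]
are eigenvectors for three independent characters $\chi_1,\chi_2,\chi_3$ of $G_2$. The lattice $\Lambda$ is generated by the $u_i$ and the $(u_i+u_j)/2$. Since $-1,2,5$ form a basis of $\QQ_2^\times/\QQ_2^{\times2}$, we may take $k=\QQ$ and $k'=\QQ(\sqrt{-1},\sqrt2,\sqrt5)$, with the $\chi_i$ corresponding to $-1,2,5$. The inclusion $\bigoplus\ZZ u_i\subset\Lambda$ induces an isogeny $E_{-1}\times E_2\times E_5\to A$. Its kernel is generated by the points $(P,P,0)$ and $(0,P,P)$ with $P\in E[2]$. Thus $A$ is the threefold \eqref{E:explicit}.
\end{proof}

\subsection{Plane quartics: Theorem~\ref{T:quartic}}

\begin{proof}[Proof of Theorem~\ref{T:quartic}]
Let $g_1,g_2$ be ternary quadratic forms, let $h$ be a ternary quartic form, and let $c$ be a scalar, all with independent indeterminate coefficients. Let $\kappa$ be the field that these indeterminates generate over $k_0$. The coefficients of the quartic form
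\[
g_1^2-c\,g_2^2+t\,h
\]
over $\kappa((t))$ are algebraically independent over $k_0$, so they define an embedding $k\subset\kappa((t))$. This form also defines a flat model of the generic quartic over $\kappa[[t]]$. The geometric special fiber is the union of the two smooth conics $g_1\pm\sqrt c\,g_2=0$, which meet transversally in the four points $g_1=g_2=0$.

Let $\kappa'/\kappa$ be the field of definition of these four points and of $\sqrt c$. The variety of ordered quadruples of points in general position, together with two quadratic forms vanishing on them, is irreducible. So the Galois group of the four points is $\mathfrak S_4$. As $c$ is an independent indeterminate, $\operatorname{Gal}(\kappa'/\kappa)=\mathfrak S_4\times\ZZ/2$. Let $G'\subset\mathfrak S_4$ be the normal Klein four-group and let $G''$ be the second factor. Put
\[
G=G'\times G''\simeq G_2,\qquad L=\kappa'((t)),\qquad K=L^G .
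\]

Over $L$ the curve has a semistable model whose components and nodes are rational. Hence $J_L$ has split toric reduction, and the character group of the torus is the first homology of the dual graph \cite[\S9.2, Ex.~8; \S9.7, Cor.~2]{BLR}. The principal polarization identifies this character group with the period lattice \cite{BL}. These identifications are canonical, and so they are $G$-equivariant.

Subdivide each edge of the dual graph at its midpoint. The vertices are then the two components, which form the $G$-set $G/G'$, and the four nodes, which form the $G$-set $G/G''$. The edges are the eight branches at the nodes, and $G$ permutes them simply transitively. This is the graph $\Gamma_2$ of Example~\ref{X:bip}, and Corollary~\ref{C:crit} applies.
\end{proof}

\begin{rem}[Limits of the obstruction]\label{R:limits}
If $G$ fixes a vertex of $\Gamma$, then $Q_\Gamma$ is a permutation lattice and Theorem~\ref{T:main} imposes no condition. This agrees with the geometricity of Jacobians of pointed curves. The theorem also imposes no condition when $\Mack(G)$ has finite global dimension. By \cite{Arn,BW}, this is the case if the Sylow subgroups of $G$ are cyclic at odd primes and cyclic or dihedral at $2$, which covers all finite subgroups of $\mathrm{GL}_2(\ZZ)$. So dimension $3$ is the smallest that Theorem~\ref{T:main} can reach.
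\end{rem}

\begin{thebibliography}{MVW06}

\bibitem[Arn81]{Arn}
J.~E. Arnold, Jr., \emph{Homological algebra based on permutation modules}, J. Algebra \textbf{70} (1981), 250--260.

\bibitem[BG23]{BG}
P.~Balmer and M.~Gallauer, \emph{Permutation modules, Mackey functors, and Artin motives}, Representations of algebras and related structures, EMS Press, 2023.

\bibitem[BVK16]{BVK}
L.~Barbieri-Viale and B.~Kahn, \emph{On the derived category of $1$-motives}, Ast\'erisque \textbf{381} (2016).

\bibitem[BV08]{BV}
A.~Beilinson and V.~Vologodsky, \emph{A DG guide to Voevodsky's motives}, Geom. Funct. Anal. \textbf{17} (2008), 1709--1787.

\bibitem[Ber90]{Ber90}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93}
V.~G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

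\bibitem[BL91]{BL}
S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BW17]{BW}
S.~Bouc, R.~Stancu and P.~Webb, \emph{On the projective dimensions of Mackey functors}, Algebr. Represent. Theory \textbf{20} (2017).

\bibitem[Bre67]{Bre}
G.~E. Bredon, \emph{Equivariant cohomology theories}, Lecture Notes in Math. 34, Springer, 1967.

\bibitem[CTS77]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La $R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[DD09]{DD}
T.~Dokchitser and V.~Dokchitser, \emph{Regulator constants and the parity conjecture}, Invent. Math. \textbf{178} (2009), 23--71.

\bibitem[GKZ94]{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

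\bibitem[God58]{God}
R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem[Ivo07]{Ivo}
F.~Ivorra, \emph{R\'ealisation $\ell$-adique des motifs triangul\'es g\'eom\'etriques I}, Doc. Math. \textbf{12} (2007), 607--671.

\bibitem[MRS07]{MRS}
B.~Mazur, K.~Rubin and A.~Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007), 419--438.

\bibitem[MVW06]{MVW}
C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem[MV24]{MV}
S.~Molokov and V.~Vologodsky, \emph{On the weight zero motivic cohomology}, arXiv:2411.18274.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Org04]{Org}
F.~Orgogozo, \emph{Isomotifs de dimension inf\'erieure ou \'egale \`a un}, Manuscripta Math. \textbf{115} (2004), 339--360.

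\bibitem[SS03]{SS}
M.~Spie{\ss} and T.~Szamuely, \emph{On the Albanese map for smooth quasi-projective varieties}, Math. Ann. \textbf{325} (2003), 1--17.

\bibitem[Vez17]{Vez}
A.~Vezzani, \emph{The Berkovich realization for rigid analytic motives}, arXiv:1708.04284.

\bibitem[Voe00]{Voe}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, pp.~188--238.

\end{thebibliography}

\end{document}
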